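# Individual bias and noise in collective decision making: the Hamiltonian of the algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkanych *et al.* [Phys. Biol. **20** (2023) 045005] proposed two Hamiltonians that imitate the decision-making algorithm of Hartnett *et al.* and solved them on the complete graph. Here we solve the noisy algorithm itself. We derive its Hamiltonian, its free energy and the lifetimes of its metastable states, exactly to leading order in the number of agents $N$. The solution holds for any non-linearity $b$, any noise $0<p<1/2$ and any bounded bias distribution. It covers the complete graph as well as Erdős–Rényi and scale-free random graphs of diverging mean degree. We also prove that $p_c=\frac12(1-\tanh b/b)$ is a sharp threshold. Above it, the initial state is forgotten in $O(\ln N)$ steps on every network of sufficiently large minimal degree, whatever the strengths and positions of the biases. Below it, relaxation can take an exponentially long time. The earlier social-field equation of state turns out to be exact on the line $T=1/b$, $p=1/(1+e^{2b})$, but even there the accompanying free energy can select the wrong state.

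## 1. Introduction

Groups often reach a common decision although their members prefer different outcomes. Hartnett *et al.* [1] described this by a spin model in which each agent responds non-linearly to a social field distorted by its own bias. The model is defined by an update rule, so its stationary distribution is not known in advance.

Sarkanych *et al.* [2] added noise to the rule and postulated two Hamiltonians, the biased Ising (bi) model and the social-field (sf) model. Neither contains the non-linearity of the algorithm, and their temperature was not related quantitatively to its noise. A later study [3] found first-order and re-entrant transitions in the sf-model. Some of these did not appear in simulations, which was tentatively attributed to finite size. Random networks were explored numerically in Ref. [4].

Related models have been treated analytically. Rate equations for heterogeneous binary choice are developed in Ref. [5], but such equations do not decide between coexisting states. Large deviations over finite times are known for diffusions on random graphs [6, 7]. Logarithmic relaxation on arbitrary graphs is known for the linear, unbiased noisy voter model [8, 9], and noise thresholds are known for majority rules with identical agents [10, 11].

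In this paper we derive the Hamiltonian from the update rule. The framework is the Freidlin–Wentzell theory [12] in discrete time [13–15]. We combine it with a crossing inequality of the type used for Frenkel–Kontorova chains [16] and with a flux balance in the spirit of Ref. [17]. For arbitrary networks we follow paths of disagreement [18] and use a change of metric, as in proofs of correlation decay [19]. The resulting threshold is uniform in the biases. An equilibrium analogue is the theorem that external fields cannot increase boundary influence in an Ising ferromagnet [20].

Section 2 defines the model and the networks. Section 3 contains the derivations, and Section 4 compares the results with the sf-model. Conclusions are given in Section 5.

## 2. Model: the algorithm, its temperature and its networks

We first write the algorithm as a Markov chain (subsection 2.1), then relate it to the sf-model (subsection 2.2) and specify the networks (subsection 2.3).

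### 2.1. The algorithm as a Markov chain

Agent $i=1,\dots,N$ has an opinion $S_i=\pm1$, a fixed bias $\omega_i>0$ and $d_i$ neighbours. Let $m_i$ be the mean opinion of these neighbours, with $m_i=0$ if $d_i=0$. The social field is $h_i=h_{\omega_i}(m_i)$, where

$$h_\omega(y)=\frac{\omega(1+y)-(1-y)}{\omega(1+y)+(1-y)}=\tanh\left(\operatorname{artanh}y+\tfrac12\ln\omega\right).\tag{1}$$

All agents are updated simultaneously and independently [2, 3]. Each takes the value $+1$ with probability $\frac12[1+\tanh(bh_i)/\tanh b]$ and is then flipped with probability $p$. We assume $0<b<\infty$ and $0<p<1/2$, and put

$$\lambda=1-2p,\qquad f_\omega(y)=\lambda\,\frac{\tanh(bh_\omega(y))}{\tanh b},\qquad K_\omega(y)=\operatorname{artanh}f_\omega(y).\tag{2}$$

Writing $f_i=f_{\omega_i}$ and $K_i=K_{\omega_i}$, the transition probability is

$$P(S,S')=\prod_i\frac{1+S_i'f_i(m_i(S))}{2}.\tag{3}$$

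Each $f_\omega$ is strictly increasing, and $|f_\omega|\le\lambda<1$. All transitions are thus possible, and there is a unique stationary distribution $\pi_N$.

### 2.2. Noise and temperature

Angular brackets denote averages over the population. On the complete graph, Eq. (3) suggests the equation of state $m=\langle f_\omega(m)\rangle$, which is justified in subsection 3.2. At temperature $T=1/\beta$, the sf-model has $m=\langle\tanh\beta h_\omega(m)\rangle$ instead [2]. The right-hand sides agree for all $m$ and all bias distributions if and only if

$$\beta=b,\qquad p=\frac1{1+e^{2b}}.\tag{4}$$

Indeed, Eq. (4) gives $\lambda=\tanh b$ and hence $K_\omega=\beta h_\omega$. Conversely, agreement for unbiased agents means $\lambda\tanh(bm)/\tanh b=\tanh\beta m$. Comparing the coefficients of $m$ and $m^3$ gives Eq. (4).

### 2.3. Well-mixed networks

Give the agents weights $w_i>0$ with $\sum_iw_i=N$, and define the magnetization $m(S)=N^{-1}\sum_iw_iS_i$. We call a sequence of networks *well mixed* if

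$$\varepsilon_N=\max_S\frac1N\sum_i|m_i(S)-m(S)|\to0.\tag{5}$$

The complete graph qualifies, with $w_i=1$ and $\varepsilon_N\le2/(N-1)$.

Next consider the Chung–Lu graph [21], whose links $a_{ij}$ are present independently with probabilities $Dw_iw_j/N$. We take $D\ge1$, $D\max_iw_i^2\le N$ and $w_i\ge w_{\min}$ for a fixed $w_{\min}>0$. Equal weights give the Erdős–Rényi graph, and power-law weights give a scale-free graph.

For $\sigma,S\in\{\pm1\}^N$, the sum $\sum_{i<j}(a_{ij}-\mathbb Ea_{ij})(\sigma_iS_j+\sigma_jS_i)$ has independent terms bounded by 2 and variance at most $2DN$. By Bernstein's inequality it exceeds $4N\sqrt D$ with probability at most $e^{-12N/7}$. There are $4^N$ pairs $(\sigma,S)$, and $\ln4<12/7$. The missing diagonal terms contribute at most $N$. Hence, with probability tending to one,

$$\sum_i|d_im_i(S)-Dw_im(S)|\le5N\sqrt D\quad\text{for all }S.$$

The choice $S\equiv1$ gives the same bound for $\sum_i|d_i-Dw_i|$. Adding the two bounds yields $\varepsilon_N\le10/(w_{\min}\sqrt D)$. These graphs are therefore well mixed whenever $D\to\infty$, however slowly.

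In subsections 3.1–3.3 we assume Eq. (5). We also assume that the biases lie in a fixed compact subset of $(0,\infty)$, and that the empirical distribution of the pairs $(w_i,\omega_i)$ converges to a law with $\langle w\rangle=1$. Biases may be correlated with degrees. None of these assumptions is needed in subsection 3.4.

## 3. Stationary state and relaxation

### 3.1. The cost of a fluctuation

For $x,y\in[-1,1]$ define

$$F(x)=\langle wf_\omega(x)\rangle,\qquad\Lambda(x,q)=\big\langle\ln[\cosh qw+f_\omega(x)\sinh qw]\big\rangle,$$

$$c(x,y)=\sup_q\,[qy-\Lambda(x,q)].\tag{6}$$

Since $\Lambda\ge|q|+\ln p$, we have $0\le c\le\ln(1/p)$. The function $\Lambda$ is Lipschitz in $x$ uniformly in $q$, and $c$ is convex and lower semicontinuous in $y$. So $c$ is continuous on $[-1,1]^2$.

For $|y|<1$ the supremum is attained at the solution $q=q(x,y)$ of

$$y=\langle w\tanh(qw+K_\omega(x))\rangle.\tag{7}$$

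This solution increases with $y$, decreases with $x$ and has the sign of $y-F(x)$. Moreover,

$$c(x,y)=\int_{F(x)}^yq(x,s)\,ds,\tag{8}$$

so $c$ vanishes only at $y=F(x)$.

Replacing every $m_i$ by $m$ in Eq. (3) changes $\ln P$ by $O(N\varepsilon_N)$, uniformly in $S$ and $S'$. Along any sequence of configurations with $m(S)\to x$, we therefore have $N^{-1}\ln\mathbb E[e^{Nqm(S')}\mid S]\to\Lambda(x,q)$. By the Gärtner–Ellis theorem [22], such a limit, when finite and differentiable for all real $q$, implies a large deviation principle whose rate is its Legendre transform.

Divide $[-1,1]$ into equal cells, and let $[y]$ be the cell containing $y$. For a fixed partition, compactness and the continuity of $c$ make the estimate uniform in $S$. Letting the number of cells grow sufficiently slowly, we obtain

$$\Pr\{m(S')\in[y]\mid S\}=e^{-Nc(m(S),y)+o(N)}\tag{9}$$

uniformly in $S$ and $y$. Sums over cells cost only factors $e^{o(N)}$.

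The least cost of going from $x$ to $y$ is

$$W(x,y)=\inf\Big\{\sum_{t=1}^Lc(y_{t-1},y_t):\ L\ge1,\ y_0=x,\ y_L=y\Big\}.\tag{10}$$

It inherits continuity from $c$ and obeys the triangle inequality.

The map $F$ is increasing, analytic near $[-1,1]$, and has values in $[-\lambda,\lambda]$. It therefore has finitely many fixed points $z_1<\dots<z_n$, and every orbit converges to one of them. By continuity, $W(x,z)=0$ if the forward orbit of $x$ tends to $z$, and $W(z,x)=0$ if its backward orbit does.

We need two more properties of $W$. Let a fixed point $z$ lie between $x$ and $y$. The monotonicity of $q$ gives

$$c(x,y)-c(x,z)=\int_z^yq(x,s)\,ds\ge\int_z^yq(z,s)\,ds=c(z,y).$$

A path that jumps over $z$ can thus be routed through $z$ at no extra cost, and

$$W(x,y)=W(x,z)+W(z,y).\tag{11}$$

Next put $\psi(s)=q(s,s)$, which has the sign of $s-F(s)$, and $\psi_\pm=\max(\pm\psi,0)$. By Eq. (8), an upward step from $x$ to $y$ costs at least $\int_x^y\max(q(x,s),0)\,ds\ge\int_x^y\psi_+\,ds$. Downward steps are treated alike. Summing along a path gives, for $x<y$,

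$$W(x,y)\ge\int_x^y\psi_+\,ds,\qquad W(y,x)\ge\int_x^y\psi_-\,ds.\tag{12}$$

### 3.2. Exact solution for the free energy and the Hamiltonian

Put $V_N(y)=-N^{-1}\ln\pi_N(m\in[y])$. Stationarity and Eq. (9) give $\inf V_N\to0$ and

$$V_N(y)=\inf_x[V_N(x)+c(x,y)]+o(1).$$

The infima on the right form a bounded equicontinuous family. Every subsequence of $V_N$ therefore has a further subsequence converging uniformly to a continuous function $V$, with

$$V(y)=\min_x[V(x)+c(x,y)],\qquad\min V=0.\tag{13}$$

In particular $V(y)\le V(x)+W(x,y)$. We now identify $V$.

Starting from $y_0=y$, choose successive minimizers $y_{-1},y_{-2},\dots$ in Eq. (13). Then $V(y)\ge V(y_{-t})+W(y_{-t},y)$ for all $t\ge1$. The step costs are summable, so $y_{-t+1}-F(y_{-t})\to0$. The accumulation points of the sequence thus form a closed set that $F$ maps into itself, and this set must contain a fixed point. Consequently

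$$V(y)=\min_k[V(z_k)+W(z_k,y)].\tag{14}$$

It remains to find the numbers $V(z_k)$. In the stationary state, upward and downward crossings of any level $s$ are equally probable. On the exponential scale this reads

$$\min_{x\le s\le y}[V(x)+c(x,y)]=\min_{y\le s\le x}[V(x)+c(x,y)].\tag{15}$$

Let $a<u$ be consecutive fixed points with $F(s)<s$ between them. The opposite case is its mirror image. Then $W(u,s)=0$ for $a\le s\le u$.

Suppose that $V(u)<V(a)+W(a,u)$, and choose $s\in(a,u)$ so close to $u$ that $V(u)<V(a)+W(a,s)$. The choice $x=s$, $y=F(s)$ shows that the right side of Eq. (15) is at most $V(s)\le V(u)$.

Now let $(x,y)$ minimize the left side. As $F(x)<s\le y$, we have $c(x,y)\ge c(x,s)>0$. By Eq. (14), $V(x)=V(z_l)+W(z_l,x)$ for some $l$. There are two cases.

- If $z_l\ge u$, Eq. (11) gives $V(x)\ge V(u)$, so the left side exceeds $V(u)$.
- If $z_l\le a$, the left side is at least $V(z_l)+W(z_l,s)$. By Eq. (11), this is at least $V(a)+W(a,s)>V(u)$.

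Both cases contradict Eq. (15). Hence $V(u)-V(a)=W(a,u)-W(u,a)$. This fixes $V$ uniquely, so the whole sequence $V_N$ converges. Its limit, the *free energy* $\Phi$, is given by

$$\boxed{\begin{aligned}&\Phi(z_{k+1})-\Phi(z_k)=W(z_k,z_{k+1})-W(z_{k+1},z_k),\qquad\min_k\Phi(z_k)=0,\\&\Phi(y)=\min_k[\Phi(z_k)+W(z_k,y)].\end{aligned}}\tag{16}$$

*For every interval $J\subset[-1,1]$ of positive length, $N^{-1}\ln\pi_N(m\in J)\to-\inf_J\Phi$.*

Finally, insert this result into $\pi_N(S')=\sum_S\pi_N(S)P(S,S')$ and group the terms by cells. *Uniformly over all configurations, $\pi_N(S)=e^{-H(S)+o(N)}$, where*

$$\boxed{H(S)=\min_{-1\le y\le1}\Big\{-\sum_iK_i(y)S_i+\sum_i\ln[2\cosh K_i(y)]+N\Phi(y)\Big\}.}\tag{17}$$

This is the Hamiltonian of the algorithm. On the line (4), its first term at $y=m$ is $\beta$ times the sf Hamiltonian of Ref. [2]. The other two terms and the minimization are absent from that model.

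By Eqs. (12) and (16), a fixed point that repels on one side has a neighbour of lower free energy, and leaving an attracting fixed point has a positive cost. So $\Phi$ vanishes only at attracting solutions of $m=F(m)$. If its zero $z$ is unique, the magnetization converges in probability to $z$ and the unweighted mean opinion to $\langle f_\omega(z)\rangle$.

### 3.3. Lifetimes of metastable states

Suppose $n>1$, and let $z$ be a fixed point that attracts from both sides. Its basin is bounded by one or two other fixed points $u$. For $x$ in the basin, put $\Delta(x)=\min_uW(x,u)$. Equation (12) and $W(x,z)=0$ give $0<\Delta(x)\le\Delta(z)$. Let the initial magnetization tend to $x$, let $\tau$ be the time at which $m$ leaves the basin, and fix a small $\eta>0$.

From any point $x'$ of the closed basin, some finite path ends beyond a boundary point and costs less than $\Delta(x')+\eta$. By compactness, these paths can be chosen of length at most some $L_0$. Equation (9) then gives

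$$\Pr(\tau\le L_0)\ge e^{-N(\Delta(x)+\eta)+o(N)},\qquad\mathbb E\tau\le L_0\,e^{N(\Delta(z)+\eta)+o(N)}.$$

For the opposite bounds, take a closed interval $I$ in the basin that contains neighbourhoods of $x$ and $z$. By continuity and Eq. (11), we can choose it so that $W(x,y)\ge\Delta(x)-\eta$ and $W(z,y)\ge\Delta(z)-\eta$ for all $y\notin I$. Let $B\subset I$ be an open interval around $z$ on which $c(z,\cdot)\le\eta$. Leaving $I$ from $B$ costs at least $\Delta(z)-2\eta$.

Orbits of $F$ in $I$ enter $B$ within a bounded time. By compactness, paths that stay in $I\setminus B$ for that long have a cost bounded away from zero. For some $L$, therefore, every $L$-step path in $I\setminus B$ costs more than $\Delta(z)$.

An exit from $I$ within the first $L+1$ steps has probability at most $e^{-N(\Delta(x)-\eta)+o(N)}$. Before a first exit at any later time, the last $L+1$ positions either all lie in $I\setminus B$ or include a point of $B$. Each such time thus contributes at most $e^{-N(\Delta(z)-2\eta)+o(N)}$. In particular, $\tau>e^{N(\Delta(z)-3\eta)}$ with probability tending to one. Letting $\eta\to0$, we arrive at

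$$\boxed{\mathbb E\tau=e^{N\Delta(z)+o(N)},\qquad\Pr(\tau\le t_N)=e^{-N\Delta(x)+o(N)}}\tag{18}$$

for any observation time $t_N\to\infty$ with $\ln t_N=o(N)$.

A run of moderate length therefore stays in its initial basin, whether or not that basin contains the minimum of $\Phi$. Runs started at $m=0$, as in Ref. [2], do not by themselves identify the stable state.

Equation (18) also shows the role of the degrees. If $w$ and $\omega$ are independent, $F$ is the same as on the complete graph. By Jensen's inequality, however, $\Lambda$ is at least as large as there, so $c$, $W$ and $\Delta$ are no larger. Degree heterogeneity leaves the fixed points in place and can only lower the barriers between them.

### 3.4. A noise threshold for arbitrary networks and biases

Now take any network, possibly directed, with all $d_i\ge d_0$, and any biases $\omega_i\in(0,\infty)$. Put

$$\kappa=\frac{\lambda b}{\tanh b},\qquad p_c=\frac12\Big(1-\frac{\tanh b}{b}\Big),\tag{19}$$

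and assume $p>p_c$, which is equivalent to $\kappa<1$. A criterion based on the largest slope of $f_\omega$ cannot work here, because $f_\omega'(-1)=\kappa\omega/\cosh^2b$ is unbounded in $\omega$.

**Contraction of the mean dynamics.** Equation (1) gives $(1-y^2)h'=1-h^2$, and convexity gives $|\sinh bh|\le|h|\sinh b$. For every $\omega$, therefore,

$$(1-y^2)f_\omega'(y)=\kappa\frac{1-h^2}{\cosh^2bh}\le\kappa\frac{1-\sinh^2bh/\sinh^2b}{\cosh^2bh}=\kappa\Big(1-\frac{\tanh^2bh}{\tanh^2b}\Big)\le\kappa\,(1-f_\omega^2).\tag{20}$$

Let $A_{ij}=1/d_i$ if $j$ is a neighbour of $i$, and $A_{ij}=0$ otherwise. Define $\mathcal F(x)_i=f_i((Ax)_i)$ for $x\in[-1,1]^N$. Jensen's inequality gives $\sum_jA_{ij}(1-x_j^2)\le1-(Ax)_i^2$. Together with Eq. (20), this shows that in the variables $\operatorname{artanh}x_i$ the Jacobian of $\mathcal F$ has non-negative entries and row sums at most $\kappa$. So $\mathcal F$ has a unique fixed point $x^*$, and

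$$|\mathcal F^t(x)_i-x_i^*|\le2\kappa^{t-1}\operatorname{artanh}\lambda,\qquad t\ge1.\tag{21}$$

Put $y^*=Ax^*$, $\gamma_i=f_i'(y_i^*)$ and $v_i=1-(x_i^*)^2\in[1-\lambda^2,1]$. The row-sum bound at $x^*$ reads

$$\gamma_i\sum_jA_{ij}v_j\le\kappa v_i.\tag{22}$$

**Lines of disagreement.** The degrees need not grow with $N$, so we cannot assume that all agents follow the mean dynamics. We run two copies $S^\pm$, started from all $+1$ and all $-1$, with the same uniform random number for each agent and time. Since each $f_i$ is increasing, these copies enclose every other copy, including a stationary one.

If the copies disagree at agent $i$, they disagreed one step earlier at some of its neighbours. Choose one of these uniformly and call it the parent. When $k$ neighbours disagree, $m_i^+-m_i^-=2k/d_i$. Agent $i$ then disagrees with probability $k\theta/d_i$, where

$$\theta=\frac{f_i(m_i^+)-f_i(m_i^-)}{m_i^+-m_i^-}\le d_i.$$

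Each disagreeing neighbour $j$ thus becomes the parent of a disagreement at $i$ with probability $A_{ij}\theta$. Conditioning on this event fixes the new opinions of agent $i$ and does not affect the other updates at that time. Tracing parents back from $i_{r+1}=i$ gives

$$\Pr\{S_i^+(r+1)\ne S_i^-(r+1)\}\le\sum_{i_1,\dots,i_r}\Big(\prod_{t=1}^rA_{i_{t+1}i_t}\Big)\,\mathbb E'\prod_{t=1}^r\theta_t.\tag{23}$$

Here $\theta_t$ is the slope for agent $i_{t+1}$ at time $t$. The average $\mathbb E'$ refers to the coupled process in which $S^\pm_{i_t}(t)$ is set to $\pm1$ at each time $t=1,\dots,r$. Only one opinion per step is overwritten in each copy.

**Fluctuations along a line.** By Eq. (1), $f_\omega$ is a fixed function with bounded derivatives, evaluated at $\operatorname{artanh}y+\frac12\ln\omega$. So there is $M\ge2/p$, independent of $\omega$, such that $|f_\omega'|,|f_\omega''|\le M$ on $[-1+p,1-p]$. It follows that $|f_\omega(y')-f_\omega(y)|\le M|y'-y|$ whenever $|y|\le\lambda$ and $|y'|\le1$.

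Given the previous state, $m_i^\pm$ is an average of $d_i$ independent opinions. The overwritten opinion shifts its mean by at most $2/d_i$. For $d_0\ge4/p$, Hoeffding's inequality gives

$${\Pr}'\{|m_i^\pm|>1-p\mid\text{past}\}\le2e^{-p^2d_i/8}.\tag{24}$$

Condition on the state at any time, and count time from there. For either copy, let $e_t=\max_i\mathbb E'|m_i(t)-(A\mathcal F^t(S(0)))_i|$. The conditional standard deviation of $m_i$ is at most $d_0^{-1/2}$, so

$$e_0=0,\qquad e_{t+1}\le3d_0^{-1/2}+Me_t.\tag{25}$$

Fix $\eta\in(0,1)$, and put $Q=M/\eta$ and $R_t=\theta_t/(\gamma_{i_{t+1}}+\eta)$. If both local means of agent $i_{t+1}$ lie in $[-1+p,1-p]$, then $R_t\le Q$. If both lie within $\eta/M$ of $y^*_{i_{t+1}}$, then $R_t\le1$.

Choose $\ell$ so that the bound (21) is at most $\eta/(2M)$ for $t\ge\ell$. Then choose $L\ge\ell$ with $Q^\ell+1\le(1+\eta)^L$. Call a block of $L$ steps good if $R_t\le Q$ for $t<\ell$ and $R_t\le1$ for $\ell\le t\le L$. By Eqs. (21), (24), (25) and Markov's inequality, a block fails to be good with probability at most some $\delta(d_0)$ that tends to zero as $d_0\to\infty$. This bound is uniform in the network, the biases, the line and the starting state.

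For large $d_0$, Eq. (24) also gives

$$\mathbb E'[R_t^2\mid\text{past}]\le Q^2+\sup_{d\ge d_0}4(d/\eta)^2e^{-p^2d/8}\le Q^2+1.$$

Applying the Cauchy–Schwarz inequality to the bad event, we find for large $d_0$

$$\mathbb E'\prod_{t=1}^LR_t\le Q^\ell+(Q^2+1)^{L/2}\sqrt{\delta(d_0)}\le(1+\eta)^L.\tag{26}$$

**Summation over lines.** Let $r$ be a multiple of $L$, and apply Eq. (26) to each block. Equation (22) implies $\sum_j(\gamma_i+\eta)A_{ij}v_j\le[\kappa+\eta/(1-\lambda^2)]v_i$. The right side of Eq. (23) is therefore at most

$$\frac1{1-\lambda^2}\Big[(1+\eta)\Big(\kappa+\frac\eta{1-\lambda^2}\Big)\Big]^r.$$

We now take $\eta$ small and sum over $i$, noting that copies that have merged stay merged. This proves the following.

*For $p>p_c$ and any $\kappa_1\in(\kappa,1)$ there are constants $d_0$ and $C$, depending only on $b$, $p$ and $\kappa_1$, such that the total variation distance obeys*

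$$\boxed{\max_S\|P^t(S,\cdot)-\pi_N\|_{\rm TV}\le CN\kappa_1^{\,t}}\tag{27}$$

*on every network of minimal degree at least $d_0$ and for every assignment of biases.*

The stationary opinions follow as well. Starting from $\pi_N$, Eqs. (21) and (25) give $|\mathbb E_{\pi_N}S_i-x_i^*|\le M(e_t+2\kappa^{t-1}\operatorname{artanh}\lambda)$ for every $t\ge1$. Hence $\mathbb E_{\pi_N}S_i-x_i^*\to0$ as $d_0\to\infty$, uniformly over agents, networks and biases.

The threshold cannot be lowered. For $p<p_c$, unbiased agents have $F'(0)=\kappa>1$, so $F(y_0)>y_0$ and $F(-y_0)<-y_0$ for some $y_0>0$. These inequalities persist for all sufficiently weak biases. Then $F$ has at least two attracting fixed points, and by subsection 3.3 relaxation takes a time exponential in $N$ on every well-mixed sequence of networks.

## 4. Comparison with the social-field model

We apply the solution to the strongly biased population of Ref. [3] on the complete graph. Fractions $0.49$, $0.30$ and $0.21$ of the agents have biases $10$, $1$ and $\omega_-$, with $0.01\le\omega_-\le0.1$. All estimates below are analytical.

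### 4.1. Selection of the stable state

On the line (4), the sf-model and the algorithm have the same fixed points. The sf-model ranks them by $g(m)=-\beta^{-1}\langle\ln\cosh\beta h_\omega(m)\rangle$, see Eq. (4) of Ref. [3].

As $\beta\to\infty$, $g\to-\langle|h_\omega|\rangle$ uniformly, so only solutions tending to $\pm1$ compete. These satisfy $1-|m|\sim2e^{-2\beta}$. Their values of $g-g(1)$ are asymptotically $2e^{-2\beta}\langle1/\omega\rangle$ near $+1$ and $2e^{-2\beta}\langle\omega\rangle$ near $-1$. For $\omega_-\le0.04$ we have $\langle1/\omega\rangle>5.5>\langle\omega\rangle$. The sf-model then selects the lowest fixed point $z_1\to-1$, as found in Ref. [3].

The algorithm does not. On $[-0.8,-0.04]$, only the field $h_{10}(m)=(11m+9)/(9m+11)$ is positive, so $F\to-0.02$ uniformly there. For large $\beta$, the orbit of $-0.8$ thus rises to a fixed point $z>-0.04$. Since $c(z_1,-1)\to0$ and $c(z_1,1)\le\ln(1/p)=2\beta+o(1)$, convexity gives

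$$W(z_1,z)\le c(z_1,-0.8)\le0.2\beta+o(1).$$

On the same interval, Eq. (7) gives $0.96\ge0.49[1+\tanh(\psi+\beta h_{10})]$, and hence $\psi\le2-\beta h_{10}$. The function $h_{10}$ is concave, with end values above $0.05$ and $0.8$, so its integral over the interval exceeds $0.32$. By Eq. (12), $W(z,z_1)\ge0.32\beta-2$. Equations (11) and (16) now give, for large $\beta$,

$$\Phi(z_1)\ge W(z,z_1)-W(z_1,z)>0.1\beta.\tag{28}$$

A neighbourhood of the state that the sf-model calls stable therefore has stationary probability below $e^{-0.1\beta N}$ for large $N$.

### 4.2. The unobserved transitions

The simulations of this population in Ref. [3] used $b=1$ and showed none of the predicted jumps. We now show that there are none at $N=\infty$ either.

Put $\xi=(1+m)/2$, $r_\omega(\xi)=\omega\xi/(\omega\xi+1-\xi)$ and $G(r)=\frac12[1+\tanh(2r-1)/\tanh1]$. The equation of state becomes

$$\xi=p+(1-2p)\bar G(\xi),\qquad\bar G(\xi)=0.49\,G(r_{10})+0.3\,G(\xi)+0.21\,G(r_{\omega_-}).\tag{29}$$

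We have $G(1-r)=1-G(r)$ and $0.55\le G'\le1.32$. Hence $G(r)\ge0.55r$ everywhere and $G(r)\ge1.32r-0.16$ for $r\le\frac12$. By concavity, $G(r)\ge r$ for $r\ge\frac12$.

Apply these three bounds for $\xi$ in $[0,\frac1{25}]$, $[\frac1{25},\frac1{11}]$ and $[\frac1{11},\frac12]$, respectively. On the middle interval it suffices to check the end points, because $r_{10}$ is concave. The result is

$$G(r_{10}(\xi))\ge4\xi\quad(\xi\le\tfrac16),\qquad G(r_{10}(\xi))\ge1.8\xi\quad(\xi\le\tfrac12).$$

For $\xi\le\frac12$ this gives $\bar G\ge(0.882+0.165)\xi$. For $\xi\ge\frac56$, the inequality $1-r_{\omega_-}(\xi)\ge r_{10}(1-\xi)$ gives $1-\bar G\ge(0.84+0.165)(1-\xi)$. The right side of the equation of state is a weighted mean of $\frac12$ and $\bar G$, so neither range contains a solution.

On $[\frac12,\frac56]$ we have $r_{10}'\le0.331$, $G'(r_{10})\le G'(\frac{10}{11})<0.72$ and $r_{\omega_-}'\le36\omega_-/(1+5\omega_-)^2\le1.6$. Therefore

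$$\bar G'\le0.49\cdot0.72\cdot0.331+0.3\cdot1.32+0.21\cdot1.32\cdot1.6<0.96.$$

For every $0<p<\frac12$ there is thus exactly one fixed point. Its magnetization is positive and, by the implicit function theorem, decreases smoothly with $p$. This is the behaviour reported in Fig. 8(b) of Ref. [3], so the absence of transitions there is not a finite-size effect.

## 5. Conclusions and outlook

The noisy Hartnett algorithm determines its own Hamiltonian, Eq. (17), and free energy, Eq. (16). Both depend on the actual parameters $b$ and $p$, and the same construction gives the metastable lifetimes, Eq. (18). For diverging mean degree, this proves the expectation of Ref. [2] that Erdős–Rényi graphs behave like the complete graph. It also shows that the stationary states depend strongly on $b$: the threshold $p_c$ ranges from $0$ to $1/2$ as $b$ grows.

Above that threshold, Eq. (27) needs no mixing assumption on the network. No arrangement of biased agents can give the group a long memory, even on a modular network or a lattice, once each agent has enough neighbours.

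The results have three limitations. The free energy is given by a minimization over paths of one variable and not by an elementary formula. Subexponential prefactors are not determined. The degree $d_0$ is independent of $N$ but large, so the nearest-neighbour square lattice of Ref. [1] is not covered. Whether strong biases can sustain coexisting decisions above $p_c$ on such sparse networks remains open.

## References

1. A. T. Hartnett, E. Schertzer, S. A. Levin and I. D. Couzin, Phys. Rev. Lett. **116**, 038701 (2016).
2. P. Sarkanych, M. Krasnytska, L. Gómez-Nava, P. Romanczuk and Yu. Holovatch, Phys. Biol. **20**, 045005 (2023); arXiv:2302.12945.
3. P. Sarkanych, Yu. Sevinchan, M. Krasnytska, P. Romanczuk and Yu. Holovatch, "Consensus decision making on a complete graph: complex behaviour from simple assumptions", arXiv:2409.11475.
4. Y. Sevinchan, P. Sarkanych, A. Tenenbaum, Yu. Holovatch and P. Romanczuk, "Collective decision-making with heterogeneous biases: role of network topology and susceptibility", arXiv:2411.19829.
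5. A. Jędrzejewski and J. F. F. Mendes, "Unified framework for binary-choice dynamics: analysis and applications", arXiv:2607.06803.
6. F. Coppini, H. Dietert and G. Giacomin, "A law of large numbers and large deviations for interacting diffusions on Erdős–Rényi graphs", arXiv:1807.10921.
7. R. I. Oliveira and G. H. Reis, J. Stat. Phys. **176**, 1057 (2019).
8. H. Ramadas, "Mixing of the noisy voter model", arXiv:1403.1991.
9. J. T. Cox, Y. Peres and J. E. Steif, "Cutoff for the noisy voter model", arXiv:1408.5122.
10. F. d'Amore and I. Ziccardi, "Phase transition of the 3-majority opinion dynamics with noisy interactions", arXiv:2112.03543.
11. E. Cruciani, H. A. Mimun, M. Quattropani and S. Rizzo, "Phase transition of the k-majority dynamics in biased communication models", arXiv:2007.15306.
12. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1984).
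13. Y. Kifer, Ann. Probab. **18**, 1676 (1990).
14. G. J. Morrow and S. Sawyer, Ann. Probab. **17**, 1124 (1989).
15. P. Reimann and P. Talkner, Phys. Rev. A **44**, 6348 (1991).
16. S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).
17. A. A. Puhalskii, J. Theor. Probab. **16**, 689 (2003).
18. J. van den Berg and C. Maes, Ann. Probab. **22**, 749 (1994).
19. R. Restrepo, J. Shin, P. Tetali, E. Vigoda and L. Yang, Probab. Theory Relat. Fields **156**, 75 (2013).
20. J. Ding, J. Song and R. Sun, Probab. Theory Relat. Fields **186**, 477 (2023).
21. F. Chung and L. Lu, Ann. Comb. **6**, 125 (2002).
22. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998), Theorem 2.3.6.
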